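# A short proof of the existence and rigidity of Λ-adic Kolyvagin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Büyükboduk proved that, in core rank one, the Kolyvagin systems for the cyclotomic deformation $T\otimes\Lambda$ form a free $\Lambda$-module of rank one, and that every Kolyvagin system for $T$ lifts to $T\otimes\Lambda$. We give a short proof that assumes no structure theorem for Kolyvagin systems, even over a field. One minimal-counterexample argument replaces the analysis of the graph of core vertices, and one determinant constructs the generator. The only global inputs are the Greenberg–Wiles formula and Chebotarev's theorem. The Mazur–Rubin hypothesis (H.4) is not needed.

## 1. Introduction

### 1.1. The theorem

As in [B1], $p$ is an odd prime. Let $\mathcal O$ be the ring of integers of a finite extension $\Phi/\mathbb Q_p$, with uniformizer $\varpi$ and residue field $\mathbb F$. Let $T$ be a free $\mathcal O$-module of finite rank with a continuous action of $G_{\mathbb Q}$, ramified at finitely many primes. Let $\Sigma$ consist of those primes, $p$ and $\infty$. Put
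$$\bar T=T/\varpi T,\qquad A=T\otimes\Phi/\mathcal O,\qquad \Omega=\mathbb Q(T,\mu_{p^\infty}).$$
Write $X^*=\operatorname{Hom}(X,\mu_{p^\infty})$, and let $I_\ell$ be an inertia group at $\ell$. The hypotheses are as follows.

- **(H.1)** $\bar T$ is absolutely irreducible.
- **(H.2)** There is $\tau\in G_{\mathbb Q}$, trivial on $\mu_{p^\infty}$, with $T/(\tau-1)T\cong\mathcal O$.
- **(H.3)** $H^1(\Omega/\mathbb Q,\bar T)=H^1(\Omega/\mathbb Q,\bar T^*)=0$.
- **(H.T)** $A^{I_\ell}$ is divisible for every prime $\ell\ne p$.
- **(H.sEZ)** $H^0(\mathbb Q_p,T^*)=0$.

The core rank of the canonical Selmer structure $\mathcal F_{\rm can}$ is $\chi(T)=\operatorname{rank}T^-+\operatorname{corank}H^0(\mathbb Q_p,T^*)$, where $T^-$ is the minus part for complex conjugation [MR1, Theorem 5.2.15]. So here $\chi(T)=\operatorname{rank}T^-$.

Let $\Gamma$ be the Galois group of the cyclotomic $\mathbb Z_p$-extension of $\mathbb Q$, with topological generator $\gamma$. Put $\Lambda=\mathcal O[[\Gamma]]$ and $R_{k,m}=\Lambda/(\varpi^k,(\gamma-1)^m)$. Let $\mathcal P_j$ be the set of primes outside $\Sigma$ whose Frobenius is conjugate to $\tau$ on $\mathbb Q(T/\varpi^jT,\mu_{p^{j+1}})$. Define
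$$\overline{\mathbf{KS}}(T\otimes\Lambda)=\varprojlim_{k,m}\ \varinjlim_j\ \mathbf{KS}(T\otimes R_{k,m},\mathcal F_{\rm can},\mathcal P_j),$$
and define $\overline{\mathbf{KS}}(T)$ in the same way with $m=1$. The definitions of $\mathcal F_{\rm can}$ and $\mathbf{KS}$ are recalled in §3.

**Theorem A.** *Assume* (H.1)–(H.3), (H.T), (H.sEZ) *and $\chi(T)=1$. Then:*

1. *$\overline{\mathbf{KS}}(T\otimes\Lambda)$ is a free $\Lambda$-module of rank one.*
2. *The specialization map $\overline{\mathbf{KS}}(T\otimes\Lambda)\to\overline{\mathbf{KS}}(T)$ is surjective.*

This is [B1, Theorem A], where one also assumes (H.4): either $p>4$ or $\operatorname{Hom}_{\mathbb F[G_{\mathbb Q}]}(\bar T,\bar T^*)=0$.

### 1.2. Previous proofs

Over principal artinian rings, freeness of the module of Kolyvagin systems is due to Mazur and Rubin [MR1], with existence proved by Howard [MR1, Appendix B]. Büyükboduk extended their method to $\Lambda$ in [B1], and to other deformation rings in [B2].

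A second route passes through Stark systems [MR2, S1]. Burns, Sakamoto and Sano [BSS, §5] proved that, over Gorenstein rings, a regulator map identifies Stark systems with Kolyvagin systems. Later, Sakamoto [S2] treated a previously excluded setting with $p=3$. Bullach and Burns [BB] developed a theory for Selmer complexes, and Angurel [An] proved freeness for "ultra" Kolyvagin systems over $\Lambda$ when $p\ge5$.

In all the proofs I know, uniqueness has three stages.

1. One proves that a graph formed by the core vertices is connected [MR1, Theorem 4.3.12]. The standard proof uses a Chebotarev lemma for up to four cohomology classes at once [MR1, Proposition 3.6.1], which is where (H.4) enters.
2. One transports vanishing along paths in this graph.
3. A further induction reaches the vertices that are not core vertices.

Existence is proved by building compatible elements in exterior powers, or exterior biduals, of larger and larger Selmer groups.

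### 1.3. What is new

The main new point is a direct proof of uniqueness (Step 3 of §2), which replaces all three stages. It uses one core vertex, one auxiliary prime and two cohomology classes, and it works uniformly for all odd $p$.

Two observations shorten the rest.

- The defining equations are symmetric in the finite and singular coordinates at each prime. So any core vertex can be moved to the origin, and then a single formula gives the whole system, with no patching.
- Kolyvagin systems form a left exact functor of the coefficient module. So freeness follows by induction on length, with no use of the Gorenstein property.

Several ingredients are old. Step 1 is the usual way to find a core vertex [MR1, §4.1]. The determinant is Howard's construction written in a convenient basis. Left exactness is a form of the cartesian condition of [MR1, B1]. Exchanging a prime in a minimal index goes back to Kolyvagin's structure theorems [K]. The two-class Chebotarev argument is as in [R, §5.2]. Everything we need of these is proved below.

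## 2. The linear algebra

Let $R$ be a finite commutative local ring with maximal ideal $\mathfrak M$ and residue field $\mathbb F$. In this section $M$ ranges over finite $R$-modules, and $\operatorname{len}$ denotes length. Suppose we are given a set $\mathcal Q$, an $R$-linear functor $W$ from finite $R$-modules to $R$-modules, and natural $R$-linear maps
$$u_\ell,\ v_\ell:W(M)\to M\qquad(\ell\in\mathcal Q).$$
In §3, $W(M)$ will be a group of global cohomology classes, and $u_\ell,v_\ell$ will be their finite and singular coordinates at $\ell$.

A *set of equations* is a set $E$ of symbols $u_\ell,v_\ell$ such that $E\cap\{u_\ell,v_\ell\}=\{v_\ell\}$ for all but finitely many $\ell$. Let $S_E(M)\subset W(M)$ be the common kernel of the maps in $E$. Define the *index* of $E$ by
$$i(E)=1+\sum_{\ell\in\mathcal Q}(1-e_\ell),\qquad e_\ell=\#\bigl(E\cap\{u_\ell,v_\ell\}\bigr).$$
We assume three properties.

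- **(A)** $W$ is left exact.
- **(B)** $\operatorname{len}S_E(M)\ge i(E)\operatorname{len}M$ for all $E$ and $M$.
- **(C)** If $\dim S_E(\mathbb F)>i(E)$ and $0\ne x\in W(\mathbb F)$, then there are infinitely many $q\in\mathcal Q$ such that
$$u_q(x)\neq0\quad\text{and}\quad S_{E\setminus\{v_q\}}(\mathbb F)=S_E(\mathbb F).$$

The letters $n,d$ denote finite subsets of $\mathcal Q$. We write $n+\ell$ and $n-\ell$ for adding and removing an element. Write $S_n$ for $S_E$ when $E=\{u_\ell:\ell\in n\}\cup\{v_\ell:\ell\notin n\}$. This $E$ has index $1$.

Let $K(M)$ be the module of families $(\kappa_n)_n$ in $W(M)$ such that, whenever $\ell\notin n$,
$$v_\ell(\kappa_n)=0,\qquad u_\ell(\kappa_{n+\ell})=0,\qquad v_\ell(\kappa_{n+\ell})=u_\ell(\kappa_n).\tag{1}$$
The first two equations say that $\kappa_n\in S_n(M)$ for all $n$. The functors $S_E$ and $K$ are kernels of natural maps between products of left exact functors, so they are left exact.

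**Theorem B.** *Assume* (A), (B) *and* (C).

- (a) *There is a $d$ with $\dim S_d(\mathbb F)=1$.*
- (b) *For every such $d$, the map $K(\mathbb F)\to S_d(\mathbb F)$, $\kappa\mapsto\kappa_d$, is injective.*
- (c) *$K(R)$ is free of rank one. Its generators are the elements with nonzero image in $K(\mathbb F)$.*

*Proof.* **Step 1: a core vertex.** Choose $d$ with $\dim S_d(\mathbb F)$ minimal. By (B) this dimension is at least $1$. If it exceeds $1$, take a nonzero $x\in S_d(\mathbb F)$ and choose $q\notin d$ by (C). Then
$$S_{d+q}(\mathbb F)=S_d(\mathbb F)\cap\ker u_q.$$
This space does not contain $x$, which contradicts minimality. This proves (a).

**Step 2: moving it to the origin.** Let $d$ be any set as in (a). Interchange the names $u_\ell$ and $v_\ell$ for each $\ell\in d$, and reindex families by the symmetric difference $n\mapsto n\,\triangle\,d$.

For $\ell\in d$, this interchanges the first two equations of (1), and the two sides of the third. For $\ell\notin d$, it only reindexes the equations. So $K$ is unchanged. The index is symmetric in $u_\ell$ and $v_\ell$, and $d$ is finite, so (A), (B) and (C) still hold. We may therefore assume that $d=\varnothing$. Put $S=S_\varnothing$, so that
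$$S(M)=\bigcap_{\ell}\ker v_\ell,\qquad \dim S(\mathbb F)=1.$$

**Step 3: uniqueness.** Suppose that $0\ne\kappa\in K(\mathbb F)$ and $\kappa_\varnothing=0$. Choose $n$ of minimal size with $x:=\kappa_n\ne0$. Then $n\neq\varnothing$. If $\#n'=\#n$ and $\ell\in n'$, then $v_\ell(\kappa_{n'})=u_\ell(\kappa_{n'-\ell})=0$. Hence
$$\kappa_{n'}\in S(\mathbb F)=\mathbb Fx\qquad\text{whenever }\#n'=\#n.\tag{2}$$
In particular, $x$ satisfies the set of equations
$$E=\{v_\ell:\ell\in\mathcal Q\}\cup\{u_\ell:\ell\in n\},$$
whose index is $1-\#n\le0$. By (C), there is $q\notin n$ with $u_q(x)\ne0$ and $S_{E\setminus\{v_q\}}(\mathbb F)=S_E(\mathbb F)$.

Consider $z=\kappa_{n+q}$. By (1), it is killed by $v_\ell$ for $\ell\notin n+q$, and by $u_\ell$ for $\ell\in n$. For $\ell\in n$, (1) and (2) also give
$$v_\ell(z)=u_\ell(\kappa_{n+q-\ell})\in\mathbb F\,u_\ell(x)=0.$$
So $z$ satisfies $E\setminus\{v_q\}$, and therefore $v_q(z)=0$. But $v_q(z)=u_q(x)\ne0$ by (1). This contradiction proves (b).

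**Step 4: existence.** Since $S$ is left exact and $\dim S(\mathbb F)=1$, induction on length gives $\operatorname{len}S(M)\le\operatorname{len}M$. By (B), equality holds. Counting lengths in
$$0\to S(\mathfrak M)\to S(R)\to S(\mathbb F)$$
shows that the last map is onto. Choose $x_0\in S(R)$ with nonzero image in $S(\mathbb F)$.

For $\ell\in\mathcal Q$, the set $E=\{v_q:q\ne\ell\}$ has index $2$, so $\operatorname{len}S_E(R)\ge2\operatorname{len}R$. The kernel of $v_\ell:S_E(R)\to R$ is $S(R)$, which has length $\operatorname{len}R$. So this map is onto, and we can choose $x_\ell\in W(R)$ with
$$v_\ell(x_\ell)=1,\qquad v_q(x_\ell)=0\quad(q\ne\ell).$$

For $n=\{\ell_1,\dots,\ell_s\}$, define an element of $W(R)$ by expanding along the first row:
$$\kappa_n=(-1)^s\det\begin{pmatrix}
x_0&x_{\ell_1}&\cdots&x_{\ell_s}\\
u_{\ell_1}(x_0)&u_{\ell_1}(x_{\ell_1})&\cdots&u_{\ell_1}(x_{\ell_s})\\
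\vdots&\vdots&&\vdots\\
u_{\ell_s}(x_0)&u_{\ell_s}(x_{\ell_1})&\cdots&u_{\ell_s}(x_{\ell_s})
\end{pmatrix}.$$
Reordering $n$ permutes rows and columns in the same way, so $\kappa_n$ is well defined. To apply a linear form to $\kappa_n$, we apply it to the first row. We now check (1) for $\ell\notin n$, listing $\ell$ last in $n+\ell$.

- The matrix for $v_\ell(\kappa_n)$ has zero first row.
- The matrix for $u_\ell(\kappa_{n+\ell})$ has equal first and last rows.
- The matrix for $v_\ell(\kappa_{n+\ell})$ has first row $(0,\dots,0,1)$. Swapping the first and last rows cancels the extra sign, and expanding along the new last row gives $u_\ell(\kappa_n)$.

Thus $\kappa\in K(R)$. Its image in $K(\mathbb F)$ is nonzero, because $\kappa_\varnothing=x_0$.

**Step 5: freeness.** The element $\kappa$ defines a natural map
$$\theta_M:\ M=\operatorname{Hom}_R(R,M)\to K(M),\qquad f\mapsto K(f)(\kappa).$$
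The map $\theta_{\mathbb F}$ is nonzero, so it is bijective by (b). For a submodule $M'\subset M$ with quotient $\mathbb F$, we have a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
0&\to&M'&\to&M&\to&\mathbb F&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&K(M')&\to&K(M)&\to&K(\mathbb F).
\end{array}$$
If the outer vertical maps are bijective, so is the middle one, by the snake lemma. By induction on length, every $\theta_M$ is bijective. Hence $\theta$ identifies $K(R)\to K(\mathbb F)$ with $R\to\mathbb F$, which proves (c). ∎

## 3. The arithmetic

Assume the hypotheses of Theorem A. For a $\Lambda$-module $M$ that is finitely generated over $\mathcal O$, put $T_M=T\otimes_{\mathcal O}M$, with $G_{\mathbb Q}$ acting on both factors. This is an exact functor of $M$. If $M$ is finite, then $T_M$ is an iterated extension of copies of $\bar T$.

### 3.1. The canonical local conditions

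Put $\Lambda_m=\Lambda/(\gamma-1)^m$. On $T_{\Lambda_m}$, the structure $\mathcal F_{\rm can}$ imposes no condition at $p$. At $\ell\ne p$, it consists of the classes that become unramified in $H^1(\mathbb Q_\ell,T_{\Lambda_m}\otimes\Phi)$. On $T_{R_{k,m}}$, it is defined by taking the images of these local conditions. There is no condition at $\infty$, where $H^1$ vanishes because $p$ is odd.

**Lemma.**

- (a) *For finite $M$, we have $H^0(\mathbb Q,T_M)=H^0(\mathbb Q,T_M^*)=H^2(\mathbb Q_p,T_M)=0$.*
- (b) *For $\ell\ne p$, the functor $M\mapsto H^1(I_\ell,T_M)$ is left exact.*
- (c) *On $T_{R_{k,m}}$, the structure $\mathcal F_{\rm can}$ is the unramified condition at every $\ell\ne p$, and imposes no condition at $p$.*

*Proof.* (a) It suffices to treat $M=\mathbb F$. The module $\bar T$ is irreducible, and it is nontrivial because $T^-\ne0$. So $H^0(\mathbb Q,\bar T)=0$. The other two groups vanish by (H.sEZ) and local duality.

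(b) Write $I=I_\ell$. We have $T^I=\varprojlim_kA^I[\varpi^k]$, and the transition maps are onto by (H.T). So $T^I\to(T/\varpi^kT)^I$ is onto, with kernel $\varpi^kT^I$. Now $I$ acts trivially on $M$, and $M$ is a direct sum of cyclic $\mathcal O$-modules. Therefore
$$(T_M)^I=T^I\otimes_{\mathcal O}M.\tag{3}$$
This is exact in $M$, so (b) follows from the long exact cohomology sequence.

(c) Let $\ell\neq p$. By (b), $H^1(I,T_{\Lambda_m})$ has no $\varpi$-torsion, so it injects into $H^1(I,T_{\Lambda_m}\otimes\Phi)$. Thus $\mathcal F_{\rm can}$ on $T_{\Lambda_m}$ is the unramified condition at $\ell$. The unramified subgroup of $H^1(\mathbb Q_\ell,T_M)$ is $(T_M)^I/(\mathrm{Fr}_\ell-1)(T_M)^I$. By (3), the one for $\Lambda_m$ maps onto the one for $R_{k,m}$.

At $p$, (H.sEZ) and local duality give $H^2(\mathbb Q_p,T)=0$. Since $T_{\Lambda_m}$ is an iterated extension of copies of $T$, also $H^2(\mathbb Q_p,T_{\Lambda_m})=0$. Hence $H^1(\mathbb Q_p,T_{\Lambda_m})\to H^1(\mathbb Q_p,T_{R_{k,m}})$ is onto. ∎

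### 3.2. Kolyvagin systems in coordinates

Fix $R=R_{k,m}$. Call a set $\mathcal Q$ of primes outside $\Sigma$ *$R$-admissible* if it contains some $\mathcal P_j$ and every $\ell\in\mathcal Q$ satisfies
$$(\ell-1)R=0,\qquad T_R/(\mathrm{Fr}_\ell-1)T_R\cong R.\tag{4}$$
For large $j$, the set $\mathcal P_j$ is $R$-admissible. Indeed, if $\ell\in\mathcal P_j$, then $\ell\equiv1\pmod{p^{j+1}}$. So the image of $\mathrm{Fr}_\ell$ in $\Gamma$ lies in $\Gamma^{p^j}$, which acts trivially on $R$ for large $j$. Then (4) follows from (H.2).

Fix an $R$-admissible $\mathcal Q$, and a generator of $\mathbb F_\ell^\times$ for every prime $\ell$. We recall the local facts underlying the definition of a Kolyvagin system [MR1, Lemmas 1.2.1, 1.2.3, 1.2.4]. For $\ell\in\mathcal Q$ and a finite $R$-module $M$, there is a functorial decomposition into unramified and transverse parts:
$$H^1(\mathbb Q_\ell,T_M)=H^1_f\oplus H^1_{\rm tr}\cong T_M/(\mathrm{Fr}_\ell-1)T_M\ \oplus\ T_M^{\mathrm{Fr}_\ell=1}.$$
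For $M=R$, the finite–singular map $\phi^{\rm fs}_\ell$ is an isomorphism from the first summand to the second. It is induced by $h(\mathrm{Fr}_\ell^{-1})$, where $(t-1)h(t)=\det(1-t\,\mathrm{Fr}_\ell\mid T_R)$. In particular, it is compatible with passing to quotients of $R$.

By (4), the exact sequence of $R$-modules
$$0\to T_R^{\mathrm{Fr}_\ell=1}\to T_R\xrightarrow{\mathrm{Fr}_\ell-1}T_R\to T_R/(\mathrm{Fr}_\ell-1)T_R\to0$$
is split. So both summands for $M$ are obtained from those for $R$ by tensoring with $M$. Choose a basis of $H^1_f(\mathbb Q_\ell,T_R)$, and take its image under $\phi^{\rm fs}_\ell$ as a basis of $H^1_{\rm tr}(\mathbb Q_\ell,T_R)$. We obtain natural isomorphisms
$$(u_\ell,v_\ell):H^1(\mathbb Q_\ell,T_M)\xrightarrow{\ \sim\ }M\oplus M,\qquad H^0(\mathbb Q_\ell,T_M)\cong M,\tag{5}$$
with $H^1_f=\ker v_\ell$ and $H^1_{\rm tr}=\ker u_\ell$. Define
$$W(M)=\ker\Bigl(H^1(\mathbb Q,T_M)\to\prod_{\ell\notin\mathcal Q\cup\{p\}}H^1(I_\ell,T_M)\Bigr),$$
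and define $u_\ell,v_\ell$ on $W(M)$ by localization.

By part (c) of the Lemma, $S_n(R)$ is the Selmer group $H^1_{\mathcal F_{\rm can}(n)}(\mathbb Q,T_R)$, which has the transverse condition at the primes in $n$. By definition, a Kolyvagin system is a family of classes $\kappa_n$ in these groups such that, for $\ell\notin n$, the singular part of $\kappa_{n+\ell}$ at $\ell$ is $\phi_\ell^{\rm fs}(\operatorname{loc}_\ell\kappa_n)$. (Our generators trivialize the usual factors $\bigotimes_{\ell\in n}\mathbb F_\ell^\times$.) These are exactly the equations (1). The same holds for every quotient $R'=R_{k',m'}$ of $R$, including $\mathbb F$. So
$$K(R')=\mathbf{KS}(T_{R'},\mathcal F_{\rm can},\mathcal Q).$$

### 3.3. Verification of (A), (B) and (C)

**Proof of (A).** By parts (a) and (b) of the Lemma, $W$ is the kernel of a natural map between left exact functors. ∎

**Proof of (B).** We use the Greenberg–Wiles formula [NSW, Theorem 8.7.9]. Let $X$ be a finite $\mathcal O[G_{\mathbb Q}]$-module, with local conditions $L_w\subset H^1(\mathbb Q_w,X)$ that are the unramified ones at almost all places $w$. Let $\mathrm{Sel}$ be the Selmer group they define. Let $\mathrm{Sel}^*\subset H^1(\mathbb Q,X^*)$ be the Selmer group defined by their orthogonal complements. Both groups are finite, and
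$$\frac{\#\mathrm{Sel}}{\#\mathrm{Sel}^*}=\frac{\#H^0(\mathbb Q,X)}{\#H^0(\mathbb Q,X^*)}\prod_w\frac{\#L_w}{\#H^0(\mathbb Q_w,X)}.$$

The group $S_E(M)$ is such a Selmer group for $X=T_M$. Write $S_E^*(M)$ for its dual Selmer group. The global $H^0$ terms vanish by the Lemma. The local differences $\operatorname{len}L_w-\operatorname{len}H^0(\mathbb Q_w,T_M)$ are:

- $\operatorname{rank}T\cdot\operatorname{len}M$ at $p$, by the local Euler characteristic formula and the vanishing of $H^2(\mathbb Q_p,T_M)$;
- $-(\operatorname{rank}T-1)\operatorname{len}M$ at $\infty$, since $\operatorname{rank}T^-=1$ and complex conjugation acts trivially on $M$;
- $(1-e_\ell)\operatorname{len}M$ at $\ell\in\mathcal Q$, by (5);
- $0$ at the other primes, where the condition is the unramified one.

Adding these gives
$$\operatorname{len}S_E(M)=i(E)\operatorname{len}M+\operatorname{len}S_E^*(M),\tag{6}$$
which implies (B). ∎

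**Proof of (C).** Let $E$ and $x$ be as in (C). By (6), there is a nonzero $y\in S_E^*(\mathbb F)$. We first find primes at which both $x$ and $y$ are locally nonzero.

Represent $x$ and $y$ by cocycles, and let $(c,X)$ be either $(x,\bar T)$ or $(y,\bar T^*)$. By (H.3), the restriction of $c$ to $G_\Omega$ is a nonzero homomorphism. Its image is $G_{\mathbb Q}$-stable, so it spans $X$ over $\mathbb F$ by (H.1). The subspace $(\tau-1)X$ is proper by (H.2); for $X=\bar T^*$ this uses that $\tau$ fixes $\mu_p$. Hence the homomorphism
$$c:G_\Omega\to X/(\tau-1)X$$
is nonzero, and each of its fibres has normalized Haar measure at most $1/p$.

For $g\in G_\Omega$ we have $c(g\tau)=c(g)+c(\tau)$. Since $2/p<1$, some $\sigma=g\tau$ satisfies both
$$x(\sigma)\notin(\tau-1)\bar T\qquad\text{and}\qquad y(\sigma)\notin(\tau-1)\bar T^*.$$
As $\sigma$ acts like $\tau$ on both modules, neither cocycle is a coboundary on the subgroup generated by $\sigma$.

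Choose $j$ with $\mathcal P_j\subset\mathcal Q$. Choose a finite Galois extension $L/\mathbb Q$ containing $\mathbb Q(T/\varpi^jT,\mu_{p^{j+1}})$ such that both cocycles factor through $\operatorname{Gal}(L/\mathbb Q)$. By Chebotarev's theorem, infinitely many primes $q\notin\Sigma$ are unramified in $L$ and have Frobenius conjugate to $\sigma$. Each of them lies in $\mathcal P_j$, and the classes $\operatorname{loc}_qx$ and $\operatorname{loc}_qy$ are unramified and nonzero. In particular, $u_q(x)\ne0$.

Discard the finitely many $q$ with $E\cap\{u_q,v_q\}\ne\{v_q\}$, and put $E'=E\setminus\{v_q\}$. Then $E'$ imposes no condition at $q$, so
$$S_{E'}^*(\mathbb F)=S_E^*(\mathbb F)\cap\ker\operatorname{loc}_q.$$
This space does not contain $y$. Thus, in passing from $E$ to $E'$, the index rises by one and the dual dimension falls by at least one. By (6), $\dim S_{E'}(\mathbb F)\le\dim S_E(\mathbb F)$. Since $S_E(\mathbb F)\subset S_{E'}(\mathbb F)$, the two spaces are equal. ∎

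## 4. Proof of Theorem A

Abbreviate $\mathbf{KS}(T_R,\mathcal F_{\rm can},\mathcal Q)$ to $\mathbf{KS}(R,\mathcal Q)$. Let $R=R_{k,m}$ and let $\mathcal Q$ be $R$-admissible. By §3 and Theorem B(c), $\mathbf{KS}(R,\mathcal Q)$ is free of rank one over $R$. Its generators are the systems with nonzero reduction in $\mathbf{KS}(\mathbb F,\mathcal Q)$.

Let $R'=R_{k',m'}$ be a quotient of $R$, and let $\mathcal Q'\subset\mathcal Q$ also be $R$-admissible. We claim that the natural map
$$\mathbf{KS}(R,\mathcal Q)\to\mathbf{KS}(R',\mathcal Q')\tag{7}$$
takes generators to generators. By Theorem B(a) for $\mathcal Q'$, there is $d\subset\mathcal Q'$ such that $H^1_{\mathcal F_{\rm can}(d)}(\mathbb Q,\bar T)$ has dimension one. By Theorem B(b) for $\mathcal Q$, the $d$-component of a generator of the source has nonzero reduction. So its image under (7) has nonzero reduction, and is a generator.

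Taking $R'=R$ shows that shrinking an admissible set induces an isomorphism. Hence
$$K_{k,m}:=\varinjlim_j\mathbf{KS}(R_{k,m},\mathcal P_j)$$
is free of rank one over $R_{k,m}$. By the claim, the transition maps between these modules are onto.

The rings are local, so any lift of a generator is a generator. Choose compatible generators of $K_{1,1},K_{2,2},\dots$ by successive lifting. Their images identify the inverse system $(K_{k,m})$ with $(R_{k,m})$. Therefore
$$\overline{\mathbf{KS}}(T\otimes\Lambda)\cong\varprojlim_{k,m}R_{k,m}=\Lambda,\qquad \overline{\mathbf{KS}}(T)\cong\varprojlim_kR_{k,1}=\mathcal O,$$
and specialization becomes the augmentation $\Lambda\to\mathcal O$. This proves both assertions. ∎

**Remark.** The definition of $\overline{\mathbf{KS}}(T,\mathcal F_{\rm can},\mathcal P)$ in [MR1, Definition 3.1.6], with $\mathcal P=\mathcal P_2$ as in [B1], uses a larger set in place of $\mathcal P_j$. It consists of all $\ell\in\mathcal P$ satisfying (4) for $\mathcal O/\varpi^j$. For $j\ge\max(k,2)$ this set is $R_{k,1}$-admissible. So, by (7), the two definitions give the same module.
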